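\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\DD}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\HH}{\mathcal H}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\eu}{\mathrm{eu}}
\newcommand{\dt}{\partial^{(3)}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}

\title{The Madsen--Tillmann spectrum $MTSpin(4)$ and the stable mod $2$ homology of diffeomorphism groups of spin $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
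We prove that the mod $2$ homology of $\Omega^\infty_0MTSpin(4)$ is a polynomial algebra, and we count its generators in every degree. This determines the stable mod $2$ homology of the diffeomorphism groups of all simply connected spin $4$-manifolds. The cohomology is not polynomial: the first Stiefel--Whitney class of the flat bundle $H^2$ has height exactly four.
\end{abstract}

\tableofcontents

\section{Introduction}

For a group $G$ with a homomorphism to $O(n)$, the Madsen--Tillmann spectrum $MTG$ is the Thom spectrum of the negative of the associated $n$-plane bundle over $BG$. Its infinite loop space is the loop space of a cobordism category \cite{GMTW}, and the cohomology of this space consists of characteristic classes of manifold bundles. The rational cohomology is a free commutative algebra and is easy to write down. The mod $2$ homology is much harder. Galatius determined it for $MTSO(2)$ and $MTSpin(2)$ \cite{G1,G2}, and Randal-Williams for $MTO(1)$ and $MTO(2)$ \cite{RW}. These calculations rest on the cofibre sequence
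\[
MTO(n)\longrightarrow BO(n)_+\longrightarrow MTO(n-1)
\]
and its variants, whose last term is manageable when $n\le2$.

Kashiwabara and Zare asked how much of this survives in higher dimensions. They found that the exact sequence of Hopf algebras in \cite{RW} does not continue \cite{KZ1}. They then used the Whitehead conjecture to split a Steinberg summand off $MTO(n)$, which gives one tensor factor of the homology \cite{KZ2}. Above dimension two we have found in the literature only partial results of this kind, and calculations in low degrees such as \cite{PS}.

In dimension four the question has a direct geometric meaning. By a theorem of Galatius and Randal-Williams \cite{GRW}, the homology of $\Omega_0^\infty MTSpin(4)$ is the stable homology of the diffeomorphism groups of $\#^g(S^2\times S^2)$ relative to a disc. The same holds if one starts from a $K3$ surface or any other simply connected spin $4$-manifold. In this paper we compute this homology mod $2$, as an algebra and in all degrees.

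By Goerss, Lannes and Morel \cite{GLM}, the homology of $\Omega^\infty X$ is governed by the maps from dual Brown--Gitler spectra to $X$. The Adams spectral sequence for these maps starts from the derived functors of destabilization \cite{Go1,K}. Pearson \cite{Pe} used Brown--Gitler spectra in this way for $ko$. For $MTSpin(4)$ we must compute the derived functors and then control the differentials.

For the first step, we identify the differential of Singer's complex with a differential operator of order three on the Dickson algebra, and we find its kernel and image. For the second, the criterion of Kuhn and McCarty \cite{KM} is not available, because the derived functors are not generated from filtration zero by Dyer--Lashof operations. Instead we show that the dual of an Adams differential has nilpotent image, and that all the classes which could lie in this image are detected by one bundle of $5$-spheres. Separating the reduced and nilpotent parts of an unstable module in this way is an idea of Henn, Lannes and Schwartz \cite{HLS}.

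Homology and cohomology have coefficients in $\F$ unless we say otherwise. The Steenrod algebra is $\A$. A pointed space is identified with its suspension spectrum.

The results are stated in Section \ref{sec:res}. Section \ref{sec:rec} collects what we need about Brown--Gitler spectra and Singer's complex. Section \ref{sec:alg} contains the algebraic calculation, and Section \ref{sec:col} the vanishing of the differentials. In Section \ref{sec:hom} we pass to the infinite loop space and tabulate the answer in low degrees.

\section{Statement of results}\label{sec:res}

Throughout, $X=MTSpin(4)$ and $M=H^*(X)$. The answer involves the following series.

\begin{defn}\label{def:series}
For $s\ge0$ put $N=2^{s+2}$ and
\begin{align*}
p_s(t)&=\prod_{i=0}^{s-1}\frac1{1-t^{2^s-2^i}},\\
k_s(t)&=\bigl(1+t^{-1}+t^{-2^{s+1}}\bigr)p_s(t^2)-\Bigl(\sum_{i=0}^{s+1}t^{-2^i}\Bigr)p_s(t^4),\\
c_s(t)&=\frac{p_s(t)-k_s(t)}{t^N(1-t^N)},\\
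h_s(t)&=\frac{p_s(t)}{t^N(1-t^N)^2}-c_s(t)-t\,c_{s+1}(t)+t\,c_s(t^2).
\end{align*}
For $m\ge1$ let $\ell_m$ be the sum over $s$ of the coefficients of $t^m$ in $h_s(t)$. Put $g_m=\ell_m$ for odd $m$, and $g_m=\ell_m-\ell_{m/2}$ for even $m$.
\end{defn}

We will see that only $s\le5+\log_2m$ contribute to $\ell_m$.

\begin{thm}\label{main}
The Pontryagin ring $H_*(\Omega_0^\infty MTSpin(4))$ is a polynomial algebra with exactly $g_m$ generators in degree $m$, for every $m\ge1$.
\end{thm}

The sequence $g_m$ begins $2,2,2,3,3,4,4,5$.

\begin{cor}\label{diff}
Let $W$ be a closed simply connected smooth spin $4$-manifold. Then
\[
\operatorname*{colim}_{g\to\infty}H_*\bigl(B\mathrm{Diff}(W\#g(S^2\times S^2),D^4)\bigr)
\]
has Poincar\'e series $\prod_{m\ge1}(1-t^m)^{-g_m}=1+2t+5t^2+10t^3+21t^4+39t^5+\cdots$.
\end{cor}

This is a statement about the colimit only. Homological stability fails in dimension four; see \cite{Ko}.

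Let $T(m)$ be the $m$-th dual Brown--Gitler spectrum. Theorem \ref{main} is deduced from the following.

\begin{thm}\label{collapse}
For all $m,s\ge0$, every element of $\Ext_\A^{s,s}(M,H^*T(m))$ is a permanent cycle in the Adams spectral sequence for $[T(m),X]$. For even $m>0$, the groups $[T(m),X]$ and $[T(m),\Sigma X]$ have orders $2^{\ell_m}$ and $2^{\ell_{m-1}}$.
\end{thm}

We turn to characteristic classes. We have $H^*(BSpin(4))=\F[a,b]$, where $a$ and $b$ are the fourth Stiefel--Whitney classes of the two half-spinor bundles. Each $c\in\F[a,b]$ gives a Miller--Morita--Mumford class $\kappa_c\in H^{|c|-4}(\Omega^\infty X)$. Let $\eu$ be the composite $X\to BSpin(4)_+\to S^0$, and let $u\in H^1(\Omega^\infty_0X)$ be the pullback of the non-zero class in $H^1(Q_0S^0)$.

\begin{thm}\label{classes}
\begin{enumerate}
\item $\kappa_c=0$ if and only if $c$ is symmetric in $a$ and $b$.
\item $u^3\ne0$ and $u^4=0$.
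\item For every smooth bundle of closed $4$-manifolds with spin vertical tangent bundle, the flat bundle $H^2(\mathrm{fibre};\R)$ satisfies $w_1^4=0$. There are such bundles with $w_1^3\neq0$.
\end{enumerate}
\end{thm}

In particular the stable cohomology is not detected on elementary abelian $2$-groups.

\section{Brown--Gitler spectra and Singer's complex}\label{sec:rec}

The material of this section is known.

\subsection{Brown--Gitler spectra and Dieudonn\'e modules}

Let $J(m)$ be the unstable module such that $\operatorname{Hom}_\A(N,J(m))=(N^m)^*$ for unstable $N$. Then $H^*T(m)=J(m)$. We have $T(0)=S^0$ and $T(1)=S^1$, and $T(m)$ is a finite $2$-torsion spectrum for $m\ge2$. We use two standard properties; see \cite{GLM} and \cite[\S\S1, 5]{K}.
\begin{enumerate}
\item[(T1)] $T(m)$ is a retract of a suspension spectrum. For any such retract $Y$ of finite type, every $\A$-linear map $H^*Y\to J(m)$ is induced by a map $T(m)\to Y$.
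\item[(T2)] There are maps $T(m+1)\to\Sigma T(m)$. They are equivalences for even $m$. For odd $m=2k-1$ they fit into cofibre sequences realizing the Mahowald exact sequences
\[
0\to\Sigma J(2k-1)\to J(2k)\to J(k)\to0,
\]
in which the surjection represents $Sq^k$.
\end{enumerate}

A connected bicommutative Hopf algebra $H$ over $\F$ has a Dieudonn\'e module $\DD_*(H)$, a graded abelian group with Frobenius and Verschiebung; see \cite{Go2}. If $H$ has finite type, its Poincar\'e series is $\prod_m(1+t^m)^{\operatorname{length}\DD_m(H)}$. So if $H$ is polynomial with $n_m$ generators in degree $m$, then
\begin{equation}\label{length}
\operatorname{length}\DD_m(H)=\sum_{2^j\mid m}n_{m/2^j}.
\end{equation}
The Verschiebung vanishes if and only if $H$ is primitively generated. In that case $\DD_*(H)$ is the space of primitives.

\begin{thm}[\cite{GLM,Go2}]\label{glm}
For spectra $Y$ and $m\ge1$ there is a natural surjection
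\[
[T(m),Y]\longrightarrow\DD_m(H_*\Omega_0^\infty Y),
\]
which is an isomorphism for even $m$.
\end{thm}

\subsection{Singer's complex}

Let $V$ be an $n$-dimensional vector space over $\F$, placed in degree $1$. Put
\[
f_V(x)=\prod_{l\in V}(x+l)=\sum_{i=0}^nQ_ix^{2^i}.
\]
This polynomial is additive in $x$. We have $Q_n=1$ and $|Q_i|=2^n-2^i$. The Dickson algebra is $D_n=\F[V]^{GL(V)}=\F[Q_0,\dots,Q_{n-1}]$, with Poincar\'e series $p_n(t)$.

Write $V=W\oplus\langle\zeta\rangle$, let $q_i$ be the Dickson invariants of $W$, and put $\tau=f_W(\zeta)$. Then $f_V(x)=f_W(x)(f_W(x)+\tau)$. Hence $D_n\subset D_{n-1}[\tau]$, with
\begin{equation}\label{lines}
Q_i=q_i\tau+q_{i-1}^2\qquad(0\le i\le n-1,\quad q_{-1}=0,\quad q_{n-1}=1).
\end{equation}

We recall Singer's functors, following \cite{LZ,Po}. For an $\A$-module $N$, let $St_V$ be the $n$-fold iterate of the total operation $z\mapsto\sum_i\zeta^{|z|-i}Sq^iz$. Then $R_nN$ is the free $D_n$-module on the elements $St_V(z)$, with $z$ running through a basis of $N$. The Steenrod algebra acts by the Cartan formula, and $R_n$ is exact. On rational functions of variables of degree $1$, the operation $St_V$ replaces each variable $x$ by $f_V(x)$. We have $R_n(\Sigma^jN)=\Sigma^jQ_0^jR_nN$, and we omit suspension symbols from elements.

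The coefficient of $\zeta^{-1}$ is an $\A$-linear map $R_1N\to\Sigma^{-1}N$. Applying $R_{n-1}$ and restricting to $R_nN\subset R_{n-1}R_1N$ gives an $\A$-linear map $d\colon R_nN\to R_{n-1}(\Sigma^{-1}N)$. Since $St_W(\zeta)=\tau$, it is
\begin{equation}\label{residue}
dz=q_0^{-1}\Res_\tau z,
\end{equation}
where $\Res_\tau$ is the coefficient of $\tau^{-1}$ in the expansion at $\tau=\infty$. One has $d^2=0$. Let $\HH_s(N)$ be the homology of
\[
R_{s+1}(\Sigma N)\xrightarrow{d}R_sN\xrightarrow{d}R_{s-1}(\Sigma^{-1}N),
\]
and put $\GG_s(N)=\Sigma\HH_s(\Sigma^{-1}N)$. Let $\Omega_s^\infty$ denote the left derived functors of destabilization.

\begin{thm}[{\cite{Go1,Po}, dually \cite[Theorem 1.16]{KM}}]
There are natural isomorphisms $\GG_s(N)\cong\Omega^\infty_s(\Sigma^{-s}N)$, compatible with connecting homomorphisms. In particular $\GG_s(N)$ is unstable.
\end{thm}

All our modules are bounded below and of finite type. Put
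\[
E^s_m(N)=\Ext_\A^{s,s}(N,J(m)).
\]
Since $J(m)$ is injective among unstable modules, $E_m^s(N)$ is dual to $\GG_s(N)^m$. The maps between the modules $J(m)$ induce the duals of the Steenrod operations. By (T2) there are maps
\[
\rho\colon E^s_m(N)\longrightarrow E^s_{m+1}(\Sigma N),
\]
dual to a natural $\A$-linear map $\rho^*\colon\HH_s(N)\to\GG_s(N)$. They are isomorphisms for even $m$.

\begin{lmm}\label{mahowald}
If $\HH_s(N)$ is unstable, then $\rho$ is onto, so $\rho^*$ is injective. For $m=2k-1$, the kernel of $\rho$ is the image of a map $E_k^{s-1}(N)\to E^s_{m}(N)$. When $N$ is the cohomology of a spectrum, this map commutes with Adams differentials.
\end{lmm}

\begin{proof}
The Mahowald sequence gives an exact sequence
\[
E^{s-1}_k(N)\to E^s_{2k-1}(N)\xrightarrow{\rho}E^s_{2k}(\Sigma N)\to E^s_k(\Sigma N).
\]
The last map is dual to $Sq^k$ on $\HH_s(N)^{k-1}$, so it is zero. The first is the connecting map of a cofibre sequence that is short exact in cohomology. It commutes with differentials by \cite{Br}.
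\end{proof}

\begin{lmm}\label{spaces}
Let $Y$ be the suspension spectrum of a connected space of finite type. Then $\HH_s(H^*Y)=R_sH^*Y$, this module is unstable, and $E_m^s(H^*Y)$ consists of permanent cycles.
\end{lmm}

\begin{proof}
For unstable modules the operation $St_V$ has polynomial values, so the residues vanish. This gives the first two statements.

The module $R_sH^*Y$ is dual to the span of the admissible Dyer--Lashof monomials $Q^Iz$ of length $s$ and excess at least $|z|$, where $z$ runs through a basis of $H_*Y$. Those of excess greater than $|z|$ are polynomial generators of $H_*(QY)$ \cite{CLM}, and the others are their iterated squares. By \eqref{length} and Theorem \ref{glm}, the length of $[T(m),Y]$ for even $m>0$ is therefore $\sum_s\dim E^s_m(H^*Y)$. So no differential leaves or enters these groups. The same is trivially true for $m=0$, where the groups vanish. By (T2), the entering differentials are the differentials on $E^*_{m+1}(H^*Y)$.
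\end{proof}

\section{Singer's complex for $MTSpin(4)$}\label{sec:alg}

\subsection{The differential}

The universal bundle over $BSpin(4)$ has total Stiefel--Whitney class $1+a+b$. Restricting to the centre, we write $a=(x+y)^4$ and $b=y^4$. Then
\[
M=x^{-4}\F[x^4,y^4]
\]
as an $\A$-module. Put $x_V=f_V(x)^4$ and $y_V=f_V(y)^4$, so that $R_nM=x_V^{-1}D_n[x_V,y_V]$.

Let $\dt$ be the $D_{n-1}$-linear operator $\tau^k\mapsto\binom k3\tau^{k-3}$ on $D_{n-1}[\tau]$. It sends $\tau^{4j+3}$ to $\tau^{4j}$ and kills the other powers of $\tau$. Define
\[
K_n=\{\varphi\in D_n:\dt\varphi=0\},\qquad K_0=\F.
\]
We have $x_V=x_W(x_W+\tau^4)$ and $y_V=y_W(y_W+\tau^4)$. By \eqref{residue}, $d$ vanishes on $D_n[x_V,y_V]$, and for $\varphi\in D_n$
\begin{equation}\label{differential}
d\Bigl(\frac{\varphi\,y_V^j}{x_V}\Bigr)=\frac{(\dt\varphi)|_{\tau^4=x_W}}{q_0\,x_W}\;\nu^j,\qquad \nu=y_W(y_W+x_W)=St_W(ab).
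\end{equation}
Thus $\HH_s(M)=Z_s/B_s$, where the cycles and boundaries are
\begin{equation}\label{ZB}
\begin{aligned}
Z_n&=D_n[x_V,y_V]\oplus x_V^{-1}K_n[y_V],\\
B_{n-1}&=B'_{n-1}[\nu],\qquad B'_{n-1}=\{q_0^{-1}\tau^{-4}\dt g:g\in Q_0D_n\}.
\end{aligned}
\end{equation}
In the second line we identify $\zeta$ with $x$, so that $\tau^4=x_W$ and $\nu=f_V(y)^4$.

\subsection{Relations among third derivatives}

Let $O=\F[V][Q_0^{-1}]$. For $v$ in the dual space $V^\vee$, the substitution $l\mapsto l+\varepsilon v(l)$ for $l\in V$ sends $g\in O$ to a series $\sum_i\varepsilon^iv^{(i)}g$. Write $\alpha_v=v^{(1)}$ and $\beta_v=v^{(2)}$. These operators commute, have square zero, and are linear over fourth powers. They satisfy
\[
\alpha_{u+v}=\alpha_u+\alpha_v,\qquad\beta_{u+v}=\beta_u+\beta_v+\alpha_u\alpha_v,\qquad v^{(3)}=\alpha_v\beta_v.
\]
They generate the exterior algebra $U$ on $\alpha_i,\beta_i$, where $i$ indexes a basis of $V^\vee$.

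If $v$ is the non-zero vector annihilating $W$, the substitution fixes $D_{n-1}$ and sends $\tau$ to $\tau+f_W(\varepsilon)$. Hence
\begin{equation}\label{v3}
v^{(3)}=q_0^3\dt\quad\text{on }D_{n-1}[\tau].
\end{equation}
Let $I\subset U$ be the ideal generated by all the $v^{(3)}$.

\begin{prop}\label{presentation}
We have $\dim U/I=3\cdot2^n-n-2$. As a $U$-module, $I$ is presented by the generators $e(v)=v^{(3)}$, with $e(0)=0$, and the following relations.
\begin{enumerate}
\item[(R1)] $\alpha_ve(v)=\beta_ve(v)=0$.
\item[(R2)] $\sum_{v\in\Lambda}e(v)=0$ for every $4$-dimensional subspace $\Lambda\subset V^\vee$.
\item[(R3)] For independent $u$ and $v$, we have $\alpha_ve(u)+\alpha_ue(v)+\alpha_ue(u+v)=0$, and the same with $\beta$ in place of $\alpha$.
\end{enumerate}
\end{prop}

\begin{proof}
The function $v\mapsto v^{(3)}$ has second difference $\alpha_u\beta_v+\alpha_v\beta_u$ and third difference $\alpha_u\alpha_v\alpha_w$. The relations in $I$ follow from this.

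Let $\PP$ be the module with the given presentation. A non-zero vector in a space of dimension at least $4$ lies in an odd number of $4$-dimensional subspaces. So by (R2) the sum of $e$ over any subspace of dimension at least $4$ vanishes. Thus $e\colon V^\vee\to\PP$ is a polynomial function of degree at most $3$. Write $e(u,v)$ and $e(u,v,w)$ for its second and third differences at $0$. The latter is trilinear and alternating. The module $\PP$ is generated by the values $e_i,e_{ij},e_{ijk}$ on distinct basis vectors.

By (R1) and (R3), for all $u$ and $v$,
\begin{equation}\label{ra}
\alpha_ve(u)=\alpha_ue(u,v),\qquad\beta_ve(u)=\beta_ue(u,v).
\end{equation}
Taking differences in $v$ gives
\begin{equation}\label{rb}
\alpha_ue(u,v,w)=0,\qquad\beta_ue(u,v,w)=\alpha_v\alpha_we(u).
\end{equation}
Now take differences in $u$ in \eqref{ra} and \eqref{rb}, and simplify using these same identities. This gives
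\begin{gather}
\alpha_ue(v,w)+\alpha_ve(u,w)+\alpha_we(u,v)=0,\quad\text{and the same with }\beta,\label{rc}\\
\alpha_ue(u',v,w)=\alpha_{u'}e(u,v,w),\qquad
\beta_ue(u',v,w)+\beta_{u'}e(u,v,w)=\alpha_v\alpha_we(u,u').\label{rd}
\end{gather}

Let $\PP_1\subset\PP_2\subset\PP_3=\PP$ be generated by the generators with at most one, two and three indices. Let $I_1\subset I_2\subset I_3=I$ be their images. We show that $\PP\to I$ is injective on each of the three layers.

The module $\PP_1$ is spanned by the products of $e_i$ with monomials not involving the index $i$. By \eqref{ra},
\[
\alpha_j\beta_je_i=\alpha_j\beta_ie_{ij}=\alpha_i\beta_ie_j.
\]
So any two of these products that map to the same monomial are equal, and $\PP_1\cong I_1$. The quotient $U/I_1$ has a basis of \emph{words}, that is, monomials in which no index is repeated.

In $\PP_2/\PP_1$ the element $e_{ij}$ is killed by $\alpha_i,\beta_i,\alpha_j,\beta_j$, by \eqref{ra}. It is then killed by every $\alpha_k\beta_k$, by \eqref{rc}. So this layer is spanned by the products of $e_{ij}$ with words avoiding $i$ and $j$. Such a product maps to the sum of two words that differ by exchanging an $\alpha$ and a $\beta$. We regard it as an edge joining these words. The words with index set $S$ and exactly $r$ letters $\alpha$ form a component of the resulting graph. This component is the $1$-skeleton of the convex hull of the characteristic vectors of the $r$-element subsets of $S$. The $2$-faces of this polytope, a hypersimplex, are exactly the triangles obtained by multiplying \eqref{rc} by words. Their boundaries span the cycles of the graph. Hence $\PP_2/\PP_1\cong I_2/I_1$, and $U/I_2$ has one basis element $[S,r]$ for each component.

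In $\PP/\PP_2$ the element $e_{ijk}$ is killed by the letters with index $i$, $j$ or $k$, by \eqref{rb}. It is then killed by every $\alpha_l\beta_l$, by \eqref{rd}. So this layer is spanned by words in which three letters $\alpha$ are marked. By \eqref{rd} we may move a mark to any other $\alpha$, and we may exchange a marked $\alpha$ with a $\beta$. So all marked words over a given $[S,r]$ are equal, and the last layer injects too.

Finally, $U/I$ has the basis $[S,r]$ with $r\le\min(2,|S|)$. There are $1+2n+3(2^n-1-n)$ such pairs.
\end{proof}

Choose a basis $l_1,\dots,l_n$ of $V$. Over its subring of fourth powers, $O$ is free on the monomials in the $l_i$ with exponents at most $3$. These monomials span a free $U$-module on $(l_1\cdots l_n)^3$. Hence $O$ is a free, and therefore injective, $U$-module. The submodule of $O$ killed by $I$ has rank $\dim U/I$ over the fourth powers.

\subsection{The cycles}

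Let $\partial_i=\partial/\partial Q_i$. Recall that $Q_n=1$. For $\psi\in D_n$ put
\[
\lambda(\psi)=Q_0\sum_{j=1}^nQ_j(\partial_{j-1}\psi)^2,\qquad
\mu(\psi)=\sum_{1\le i<j\le n}Q_iQ_j(\partial_{i-1}\partial_{j-1}\psi)^2.
\]
We use the same symbols in every rank.

Let $\varphi\mapsto\overline\varphi$ be the ring map $D_n\to D_{n-1}$ with $Q_0\mapsto0$ and $Q_i\mapsto q_{i-1}$. It halves degrees, and $\overline{\partial_i\varphi}=\partial_{i-1}\overline\varphi$ for $i\ge1$. Every pair of elements of $D_{n-1}$ has the form $(\overline\varphi,\overline{\partial_0\varphi})$. Taylor's formula applied to \eqref{lines} gives the first coefficients of $\varphi$ as a polynomial in $\tau$:
\begin{equation}\label{taylor}
[\tau^0]\varphi=\overline\varphi^{\,2},\qquad
[\tau^1]\varphi=\sum_{i=0}^{n-1}q_i\,\overline{\partial_i\varphi}^{\,2},\qquad
[\tau^2]\varphi=\lambda(\overline{\partial_0\varphi})+\mu(\overline\varphi)+\text{a square}.
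\end{equation}

\begin{prop}\label{kernel}
We have $K_n=\{\text{squares}\}\oplus\lambda(D_n)\oplus\mu(D_n)$, and its Poincar\'e series is $k_n(t)$. The map $\varphi\mapsto\overline\varphi$ takes $K_n$ onto $K_{n-1}$.
\end{prop}

\begin{proof}
Call the right-hand side $K'$. The algebra $D_n$ is free over its squares on the square-free monomials. The elements $1$ and $Q_iQ_j$ for $0\le i<j\le n$ are distinct square-free monomials, so the sum is direct.

Squares lie in $K_n$. For $\varphi\in D_{n+1}$, the boundary in \eqref{ZB} with $g=Q_0\varphi$ has polar part $x_V^{-1}[\tau^2]\varphi$. A boundary is a cycle, so $[\tau^2]\varphi\in K_n$. By \eqref{taylor}, $K'\subset K_n$.

The maps $\psi\mapsto(\partial_i\psi)_i$ and $\psi\mapsto(\partial_i\partial_j\psi)_{i<j}$ are linear over squares, and have constant matrices in the square-free basis. Their kernels are spanned by the monomials with no odd exponent, and with at most one odd exponent, respectively. So $K'$ is a direct summand of $D_n$ over the fourth powers, of rank
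\[
2^n+(2^n-1)+(2^n-1-n)=\dim U/I.
\]
On the other hand, $I$ kills $K_n$, by \eqref{v3} and invariance. By Galois descent, invariants that are independent over the fourth powers in $D_n$ remain so over the fourth powers in $O$. So $K_n$ has rank at most $\dim U/I$. Thus $K_n/K'$ is both torsion and torsion-free, and it vanishes.

We have $|\lambda(\psi)|=2|\psi|-1$ and $|\mu(\psi)|=2|\psi|-2^{n+1}$. So the three summands have series
\[
p_n(t^2),\qquad t^{-1}\bigl(p_n(t^2)-p_n(t^4)\bigr),\qquad
t^{-2^{n+1}}\Bigl(p_n(t^2)-p_n(t^4)\bigl(1+\textstyle\sum_{i<n}t^{2^{n+1}-2^{i+1}}\bigr)\Bigr).
\]
Their sum is $k_n(t)$. The last statement follows from $\overline{\lambda(\psi)}=0$ and $\overline{\mu(\psi)}=\lambda(\overline{\partial_0\psi})+\mu(\overline\psi)$.
\end{proof}

We will use the following observation twice. For $n\ge2$, $i\ge0$ and $\varphi\in D_n$,
\begin{equation}\label{reduce}
\text{if }q_0\text{ divides }\dt(\tau^i\varphi),\text{ then }q_0^i\,\overline\varphi\in K_{n-1}.
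\end{equation}
To see this, apply the bar map to the coefficients in $D_{n-1}[\tau]$. By \eqref{lines}, this takes $\varphi$ to $\overline\varphi\in D_{n-1}\subset D_{n-2}[\tau]$. So $\dt(\tau^i\overline\varphi)=0$ in $D_{n-2}[\tau]$, and in that ring $q_0$ is $\tau$ times an element of $D_{n-2}$.

\begin{prop}\label{series}
The module $\HH_s(M)$ is unstable, and its Poincar\'e series is $h_s(t)$. It vanishes in degrees $0<m<2^{s-5}$.
\end{prop}

\begin{proof}
Put $n=s+1$. The inclusion $R_sM\subset\Sigma R_s(\Sigma^{-1}M)$ induces an $\A$-linear map from $\HH_s(M)$ to the unstable module $\GG_s(M)$. It is injective provided that $d(R_nM)\cap R_sM\subset B_s$. By \eqref{differential}, it suffices to show that if $q_0$ divides $\dt\varphi$ then $\varphi\in K_n+Q_0D_n$. For $n=1$ this sum is all of $D_1$. For $n\ge2$ use \eqref{reduce} with $i=0$, and lift $\overline\varphi$ to $K_n$.

By \eqref{ZB}, $R_sM/Z_s$ has series $c_s(t)$. By Proposition \ref{kernel}, the quotient $Q_0D_n/(K_n\cap Q_0D_n)$ has series $(p_n-k_n)(t)-(p_s-k_s)(t^2)$. So $B_s=d(R_n\Sigma M)$ has series $t\,c_{s+1}(t)-t\,c_s(t^2)$. Subtracting both from the series of $R_sM$ gives $h_s(t)$.

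Finally, consider a monomial of $R_sM$ of degree $0<m<2^{s-1}$. It is a product of $r\ge5$ Dickson invariants with the class $St(x^{-4})$ of degree $-2^{s+2}$. So $(2r-9)2^{s-1}+(2^{s-1}-m)$ is a sum of $r$ powers of $2$, none exceeding $2^{s-1}$. Hence $2^{s-1}-m$ has at most $9-r\le4$ non-zero binary digits, and $m\ge2^{s-5}$.
\end{proof}

\subsection{The boundaries}

Proposition \ref{presentation} describes the image of $\dt$ after inverting $Q_0$. The next lemma removes the denominators.

\begin{lmm}\label{saturation}
If $g\in Q_0D_n$ and $q_0^5\tau^4$ divides $\dt g$, then $g\in K_n+Q_0^5D_n$.
\end{lmm}

\begin{proof}
For $n=1$ we have $Q_0=\tau$. Then $g$ has no term $\tau^3$, and $\tau,\tau^2,\tau^4\in K_1$.

Let $n\ge2$. It suffices to show that if $g=Q_0^i\varphi$ with $1\le i\le4$, then $g\in K_n+Q_0^{i+1}D_n$. Since $\dt g=q_0^i\dt(\tau^i\varphi)$, the hypothesis and \eqref{reduce} give
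\[
q_0^i\,\overline\varphi\in K_{n-1},\qquad\text{and}\qquad[\tau^{3-i}]\varphi=0\ \text{ if }i\le3.
\]
We apply \eqref{taylor} and Proposition \ref{kernel} in each case.

If $i=4$, choose $\varphi'\in K_n$ with $\overline{\varphi'}=\overline\varphi$, and subtract $Q_0^4\varphi'$ from $g$.

If $i=3$, then $\overline\varphi=0$, so $Q_0$ divides $\varphi$.

If $i=2$, then all $\overline{\partial_j\varphi}$ vanish, because $q_0,\dots,q_{n-1}$ are independent over squares. So $\overline\varphi$ is a square, and $g$ is a square modulo $Q_0^3$.

If $i=1$, then $\mu(\overline\varphi)=0$. So $\overline\varphi=\sum_{j=0}^{n-1}q_j\psi_j^2$ for some $\psi_j\in D_{n-1}$. Since $q_0\overline\varphi\in K_{n-1}$, there is $\psi\in D_{n-1}$ with $\psi_j=\partial_{j-1}\psi$ for all $j\ge1$. Choose $\psi'\in D_n$ with $\overline{\psi'}=\psi$ and $\overline{\partial_0\psi'}=\psi_0$. Then $\lambda(\psi')\equiv Q_0\varphi$ modulo $Q_0^2$.
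\end{proof}

Let $V=W\oplus\langle x\rangle$ and $z\in x_W^{-1}D_{n-1}[x_W]\subset O$. This element is invariant under the stabilizer of $W$ in $GL(V)$. For $0\ne v\in V^\vee$, let $z_v$ be its translate by any element of $GL(V)$ that takes $W$ to $\ker v$. Put $z_0=0$. The family $e(v)=z_v$ always satisfies (R1), because $z\in D_{n-1}[\tau^{\pm4}]$.

\begin{prop}\label{image}
We have $z\in B'_{n-1}$ if and only if the family $e(v)=z_v$ satisfies (R2) and (R3).
\end{prop}

\begin{proof}
By \eqref{ZB} and \eqref{v3}, $z\in B'_{n-1}$ if and only if there is $g\in Q_0D_n$ with $z_v=v^{(3)}(g/Q_0^4)$ for all $v$. So the conditions are necessary.

Suppose they hold. By Proposition \ref{presentation}, $v^{(3)}\mapsto z_v$ defines a $U$-linear map $I\to O$. Since $O$ is injective, there is $\gamma\in O$ with $z_v=v^{(3)}\gamma$ for all $v$. The group $GL(V)$ acts freely on the complement of the $\F$-rational hyperplanes, so some $o\in O$ has trace $1$. Replacing $\gamma$ by the trace of $o^4\gamma$, we may assume $\gamma\in D_n[Q_0^{-1}]$.

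Write $\gamma=g/Q_0^{4k+4}$ with $g\in Q_0D_n$ and $k\ge0$. Then
\[
\dt g=q_0^{4k+1}\tau^{4k}\cdot\tau^4z,
\]
and $\tau^4z\in D_{n-1}[\tau]$. If $k\ge1$, Lemma \ref{saturation} lets us change $g$ by an element of $K_n$ and lower $k$ by one. So we can reach $k=0$.
\end{proof}

\section{The collapse}\label{sec:col}

\subsection{A bundle of $5$-spheres}

We now realize the relations (R3) by a map from a suspension spectrum. Let
\[
C=S^1\times B(\Z/2)^2\times\R P^\infty,\qquad H^*(C)=\F[\varepsilon,\chi_1,\chi_2,y]/(\varepsilon^2),
\]
and put $\chi_3=\chi_1+\chi_2$. Let $L$ and $L_i$ be the line bundles with first Stiefel--Whitney classes $\varepsilon$ and $\chi_i$. Let $S\to C$ be the sphere bundle of
\[
\Gamma=(L_1\oplus L_2\oplus L_3)\otimes(1\oplus L).
\]
Regard $1\oplus L$ as a bundle of algebras with fibre $\mathbb C$ and with complex conjugation as monodromy. Multiplying the tautological unit vector by its elements splits the pullback of $\Gamma$ to $S$ as $1\oplus L\oplus\xi$, where $\xi$ has rank $4$. We have
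\[
w(\xi)=(1+\varepsilon)^{-1}\prod_{i=1}^3(1+\chi_i)(1+\chi_i+\varepsilon).
\]
Thus $w_1(\xi)=0$ and $w_2(\xi)=\varepsilon^2=0$.

Choose a spin structure on $\xi$ that is constant along $\R P^\infty$, and twist it by $y$. Twisting adds $y^4$ to both $a$ and $b$. So the class $ab$ of this spin bundle is represented by a polynomial $\tilde\nu$ that is monic of degree $8$ in $y$.

Let $Y$ be the Thom space $C^L=\R P^2\wedge(B(\Z/2)^2\times\R P^\infty)_+$. There is a cofibre sequence of Thom spectra
\[
Y\longrightarrow S^{-\xi}\longrightarrow C^{1+L-\Gamma}\longrightarrow\Sigma Y.
\]
Its first map is zero in cohomology, because the Euler class $\omega=\prod_i\chi_i(\chi_i+\varepsilon)$ of $\Gamma$ is not a zero divisor. The spin structure gives a map $S^{-\xi}\to X$. Pulling back along it and applying the connecting homomorphism, we get
\[
\theta\colon\HH_s(M)\longrightarrow\HH_{s-1}(H^*Y)=R_{s-1}H^*Y.
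\]

\begin{prop}\label{sphere}
Let $s\ge1$, and let $z=\sum_{j=0}^kz^{(j)}\nu^j\in Z_s$ with $z^{(j)}\in x_W^{-1}D_s[x_W]$. If $\theta[z]=0$, then the family $(z^{(k)}_v)$ satisfies (R3).
\end{prop}

\begin{proof}
We compute with $\varepsilon$ as a polynomial variable and reduce at the end. The Thom class of $L$ is then $\varepsilon$, and that of $1+L-\Gamma$ is the suspension of $\varepsilon/\omega$. Also $H^*Y$ is the quotient $(\varepsilon)/(\varepsilon^3)$ of ideals in $\F[\varepsilon,\chi_1,\chi_2,y]$.

Let $\tilde w$ be the degree $4$ part of the above expression for $w(\xi)$. For each $i$ fix an index $i'\ne i$. Modulo $\chi_i$, and also modulo $\chi_i+\varepsilon$,
\begin{equation}\label{euler}
\tilde w\equiv\prod_{l\ne i}\chi_l(\chi_l+\varepsilon)\equiv\chi_{i'}^4+\chi_{i'}^2\varepsilon^2.
\end{equation}

Write $z^{(j)}=\varphi_j(x_W)/x_W$, with $\varphi_j$ a polynomial over $D_s$. By the definition of the connecting homomorphism, $\theta[z]$ is the reduction modulo $\varepsilon^3$ of
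\[
d\left(\sum_j\varphi_j(St_W\tilde w)\,(St_W\tilde\nu)^j\,\frac{q_0\,f_W(\varepsilon)}{\prod_if_W(\chi_i)f_W(\chi_i+\varepsilon)}\right).
\]
The polynomial $St_W\tilde\nu$ is monic of degree $2^{s+3}$ in $y$. Taking the coefficient of $y^{2^{s+3}k}$ therefore leaves only the term $j=k$, with the factor $(St_W\tilde\nu)^k$ removed.

To compute $d$ of this term, write $W=W_0\oplus\langle\zeta\rangle$ and $\tau_0=f_{W_0}(\zeta)$. By \eqref{residue}, we must divide by the top Dickson invariant of $W_0$, which turns $q_0$ into $\tau_0$, and then sum the residues in $\tau_0$. There are six simple poles, at $\zeta=\chi$ with $\chi=\chi_i$ or $\chi_i+\varepsilon$. At such a pole the factor
\[
\frac{\tau_0}{f_W(\chi)}=\frac{\tau_0}{f_{W_0}(\chi)\bigl(f_{W_0}(\chi)+\tau_0\bigr)}
\]
has residue $1$, and $f_W(\chi+\varepsilon)=f_W(\varepsilon)$. So by \eqref{euler} the residue is $G_i(\chi)$, where
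\[
G_i(\zeta)=\varphi_k(F)/F,\qquad F=f_W(\chi_{i'})^4+f_W(\chi_{i'})^2f_W(\varepsilon)^2.
\]
The second summand of $F$ is divisible by $\varepsilon^2$. Omitting it changes $G_i(\chi_i)+G_i(\chi_i+\varepsilon)$ only by a multiple of $\varepsilon^3$, so we omit it.

Now let $V=W_0\oplus\langle\chi_1,\chi_2\rangle$, and let $v_i\in V^\vee$ have kernel $W_0\oplus\langle\chi_i\rangle$. Then $G_i(\chi_i)=z^{(k)}_{v_i}$, and $G_i(\chi_i+\varepsilon)$ is its translate by $\varepsilon v_{i'}$. So the coefficient we are computing is
\[
\varepsilon\sum_{i=1}^3\alpha_{v_{i'}}z^{(k)}_{v_i}+\varepsilon^2\sum_{i=1}^3\beta_{v_{i'}}z^{(k)}_{v_i}\pmod{\varepsilon^3}.
\]
With $1'=2$ and $2'=3'=1$, its vanishing is (R3) for the pair $(v_1,v_2)$. The other pairs follow by $GL(V)$-equivariance.
\end{proof}

\subsection{Proof of the collapse}

\begin{prop}\label{detect}
Let $[z]\in\HH_s(M)$ have degree $m$. Suppose that $Sq^i[z]=0$ for all $i\ge m$, and, if $s\ge1$, that $\theta[z]=0$. Then $[z]=0$.
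\end{prop}

\begin{proof}
We first note that a homogeneous rational function $g/g'$ of degree $m$, in variables of degree $1$, is zero if $Sq^i$ kills it for all $i\ge m$. Indeed, $Sq_t=\sum t^iSq^i$ is multiplicative, and it sends a non-zero homogeneous polynomial $g$ to a polynomial of degree exactly $|g|$ in $t$. So $Sq_t(g/g')$ cannot be a polynomial of degree less than $m$ unless $g=0$. Consequently $z$ is killed by every $\A$-linear map to rational functions that is defined on a submodule containing $z$ and $B_s$ and vanishes on $B_s$.

Let $\iota$ be the involution $y\mapsto x+y$, which exchanges $a$ and $b$. By \eqref{ZB}, the map $1+\iota$ vanishes on $B_s$. Hence $\iota z=z$. As $\iota y_W=y_W+x_W$, this means that
\[
z=\sum_{j=0}^kz^{(j)}\nu^j,\qquad z^{(j)}\in x_W^{-1}D_s[x_W].
\]

Let $V=W\oplus\langle x\rangle$. The element $\nu=f_V(y)^4$ is fixed by $GL(V)$. So for each $4$-dimensional $\Lambda\subset V^\vee$, the sum of translates $z\mapsto\sum_{v\in\Lambda}z_v$ is a well-defined $\A$-linear map on the $\iota$-invariants of $R_sM$. It vanishes on $B_s$ by Proposition \ref{image}, so it kills $z$. Thus every $z^{(j)}$ satisfies (R2).

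The leading coefficient $z^{(k)}$ satisfies (R3) by Proposition \ref{sphere}; for $s=0$ this condition is empty. By Proposition \ref{image}, $z^{(k)}\nu^k\in B_s$. Subtract it and use induction on $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{collapse}]
Suppose that some $d_r$ is non-zero on some $E^s_m(M)$. Take $r$ minimal, and then $s$ minimal, over all $m$. By the minimality of $r$, the differential is a well-defined map
\[
d_r\colon E^s_m(M)\longrightarrow E_m^{s+r}(\Sigma M)
\]
for every $m$. By (T1), all maps between the modules $J(m)$ come from maps of spectra, so they commute with $d_r$. The dual of $d_r$ is therefore an $\A$-linear map
\[
\delta\colon\Sigma\HH_{s+r}(M)\longrightarrow\GG_s(M).
\]

By Proposition \ref{series}, Lemma \ref{mahowald} and the minimality of $s$, the map $d_r$ vanishes on $\ker\rho$. So the image of $\delta$ lies in $\HH_s(M)$, which we regard as a submodule of $\GG_s(M)$ through $\rho^*$.

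Let $[z]$ be in this image. Since $\HH_{s+r}(M)$ is unstable, $Sq^i[z]=0$ for $i\ge|z|$. By Lemma \ref{spaces} and \cite{Br}, the image of the map $E^{s-1}_m(H^*Y)\to E^s_m(M)$ induced by $Y\to X$ consists of permanent cycles. So $[z]$ maps to zero in $\GG_{s-1}(H^*Y)$. The map $\rho^*$ commutes with connecting homomorphisms and is injective for $H^*Y$. Hence $\theta[z]=0$. Proposition \ref{detect} gives $[z]=0$. Thus $d_r=0$, a contradiction.

Now let $m>0$ be even. The differentials entering $E^*_m(M)$ start in $E^*_m(\Sigma^{-1}M)\cong E^*_{m+1}(M)$, and those entering $E^*_m(\Sigma M)$ start in $E^*_m(M)$. All of them vanish. The map $\rho\colon E^*_{m-1}(M)\to E^*_m(\Sigma M)$ is onto and comes from a map of spectra, so no differential leaves $E^*_m(\Sigma M)$. The groups $E^s_m(M)$ and $E^s_m(\Sigma M)$ are dual to $\HH_s(M)^m$ and $\HH_s(M)^{m-1}$. Proposition \ref{series} gives the orders.
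\end{proof}

\begin{cor}\label{onto}
For $m\ge2$, every map $T(m)\to\Sigma X$ factors through $\Sigma T(m-1)$.
\end{cor}

\begin{proof}
For odd $m$ this is (T2). For even $m$, we have just seen that $[T(m-1),X]\to[T(m),\Sigma X]$ is onto on associated graded groups, and its target is finite.
\end{proof}

\section{Homology of the infinite loop space}\label{sec:hom}

\subsection{The Pontryagin ring}

\begin{proof}[Proof of Theorem \ref{main}]
Let $X'$ be the $0$-connected cover of $X$ and let $B=\Omega^\infty\Sigma X'$. Then $B$ is simply connected and $\Omega B=\Omega^\infty_0X$.

For $m\ge2$ the spectra $T(m-1)$ and $T(m)$ are $0$-connected. So $[T(m-1),X']=[T(m-1),X]$, and $[T(m),\Sigma X']$ injects into $[T(m),\Sigma X]$. By Corollary \ref{onto}, this injection is a bijection. Moreover, by (T1), every map $T(m)\to\Sigma X'$ factors through the suspension spectrum of a suspension $\Sigma Y'$.

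The Hopf algebra $H_*(Q\Sigma Y')$ is primitively generated, and its primitives are homology suspensions \cite{CLM}. By Theorem \ref{glm}, every element of $\DD_*(H_*B)$ comes from such a Hopf algebra by an infinite loop map. Hence $H_*(B)$ is primitively generated, and all its primitives are homology suspensions.

A homogeneous basis $\{\sigma z_i\}$ of the primitives is then a simple system of generators of $H_*(B)$. In the homology Serre spectral sequence of the path fibration, $\sigma z_i$ transgresses to $z_i$. Taking products defines a map to this spectral sequence from the acyclic model $\bigotimes_i\Lambda[\sigma z_i]\otimes\F[z_i]$. It is an isomorphism on the base and on the abutment. By the comparison theorem \cite{Ze}, $H_*(\Omega B)$ is the polynomial algebra on the $z_i$.

Let $n_m$ be the number of generators of degree $m$. For odd $m$, Theorems \ref{glm} and \ref{collapse} give $n_m=\dim\DD_{m+1}(H_*B)=\ell_m$. For even $m$, the same theorems and \eqref{length} give $\sum_{2^j\mid m}n_{m/2^j}=\ell_m$. Hence $n_m=g_m$ for all $m$.
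\end{proof}

\begin{proof}[Proof of Corollary \ref{diff}]
Consider the moduli space of spin $4$-manifolds with boundary $S^3$ whose structure map to $BSpin(4)$ is $2$-connected, that is, which are simply connected. By \cite[Theorem 1.5]{GRW}, its homotopy colimit under connected sum with $S^2\times S^2$ has the homology of $\Omega^\infty X$. For such a manifold $W'$, the space of spin structures fixed on the boundary is contractible, since $H^i(W',\partial W')=0$ for $i\le1$. So the component of $W'$ in the moduli space is $B\mathrm{Diff}_\partial(W')$. Take $W'$ to be $W\#g(S^2\times S^2)$ minus an open disc, and apply Theorem \ref{main}.
\end{proof}

\subsection{Characteristic classes}

\begin{proof}[Proof of Theorem \ref{classes}]
(1) The cohomology suspension $M\to H^*(\Omega^\infty X)$ has unstable target, so it kills $B_0$. By \eqref{ZB}, $B_0=x^{-4}\F[a+b,ab]$. Thus $\kappa_c=0$ for symmetric $c$. The quotient $\HH_0(M)$ is free over $H^*BSpin(5)=\F[a+b,ab]$ on the class $x^{-4}b$. Integration along the fibre of the $S^4$-bundle $BSpin(4)\to BSpin(5)$ sends $b$ to $1$. So its Pontryagin--Thom map $j\colon BSpin(5)_+\to X$ is injective on $\HH_0(M)$. This proves the converse.

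(2) The class $u$ is an infinite loop map $\Omega^\infty_0X\to\R P^\infty$. The proper Hopf subalgebras of $H_*(\R P^\infty)$ are its truncations below degrees $2^k$. By Theorem \ref{glm}, for $m=2$ and $m=4$ we therefore have $u^m\ne0$ if and only if, for some $f\colon T(m)\to X$, the restriction of $\eu\circ f$ to the bottom cell $S^1$ is $\eta$.

We may assume that $f$ has positive Adams filtration. Indeed, by (1) and (T1) this can be arranged by subtracting a map that factors through $j$. Such a map contributes nothing, because $\eu\circ j$ acts on $\pi_1^s(BSpin(5)_+)=\{0,\eta\}$ as multiplication by the Euler characteristic of $S^4$.

The element $\eta$ is detected by $\zeta\in R_1\F=\F[\zeta]$. Restriction to the bottom cell of $T(2)$ or $T(4)$ is dual to $Sq^1$ or $Sq^2Sq^1$. So the restriction of $\eu\circ f$ is $\eta$ exactly when the class of $f$ in $E^1_m(M)$ pairs non-trivially with $[\zeta^m]\in\HH_1(M)$. By Theorem \ref{collapse}, every element of $E^1_m(M)$ is the class of some $f$. Thus $u^m\ne0$ if and only if $\zeta^m\notin B_1$.

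Apply Proposition \ref{image} with $n=2$. The condition (R2) is empty. The family of $z=\zeta^m$ is $\chi_1^m,\chi_2^m,\chi_3^m$, and (R3) says that
\[
\sum_{i=1}^3\bigl((\chi_i+\varepsilon)^m+\chi_i^m\bigr)=\varepsilon^m
\]
vanishes modulo $\varepsilon^3$. So $u^2\ne0$ and $u^4=0$. Since $u$ is primitive, the coproduct of $u^3$ has the non-zero component $u\otimes u^2$. Hence $u^3\ne0$.

(3) It suffices to consider bundles over a finite connected complex $C'$. The Pontryagin--Thom map of the bundle, followed by $\eu$, is the Becker--Gottlieb transfer followed by the collapse to $S^0$. By the smooth index theorem of \cite{DWW}, its image in the algebraic $K$-theory group $K(\R)^0(C')$ is the alternating sum of the flat bundles $H_i(\mathrm{fibre};\R)$. Taking the sign of the determinant shows that $u$, translated to the relevant component, pulls back to $\sum_iw_1(H_i)$. By Poincar\'e duality this is $w_1(H^2)$. Both claims now follow from (2), the second with the help of the homology equivalence used for Corollary \ref{diff}.
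\end{proof}

We finish with the values in low degrees, obtained by expanding the series of Definition \ref{def:series}. The rows with $s\ge6$ vanish in this range.
\[
\begin{array}{c|rrrrrrrr}
m&1&2&3&4&5&6&7&8\\ \hline
h_0&0&0&0&1&0&0&0&2\\
h_1&2&2&0&1&1&1&1&2\\
h_2&0&2&2&2&2&3&1&2\\
h_3&0&0&0&2&0&2&2&2\\
h_4&0&0&0&1&0&0&0&3\\
h_5&0&0&0&0&0&0&0&1\\ \hline
\ell_m&2&4&2&7&3&6&4&12\\
g_m&2&2&2&3&3&4&4&5\\
\dim H_m(\Omega_0^\infty MTSpin(4))&2&5&10&21&39&74&131&233
\end{array}
\]

\end{document}
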